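\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mL}{\mathrm L}
\newcommand{\mH}{\mathrm H}
\newcommand{\mW}{\mathrm W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
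\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the exactness of Kohn--Sham theory]
{A short proof of the exactness of Kohn--Sham theory for spinless
fermions in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main results of Carvalho Corso on
density functional theory for the operators
\[
 H_N(v,w)=-\Delta+\sum_{i\ne j}w(x_i,x_j)+\sum_j v(x_j)
 \quad\text{on }\bigwedge^N\mL^2(0,1),
\]
with distributional potentials $v$ and $w$. We first show that the densities of
pure ground states are exactly the strictly positive $\mH^1$ functions of mass
$N$. We then obtain the Hohenberg--Kohn theorem, the differentiability of the
exchange-correlation energy, and the exactness of the Kohn--Sham scheme. The
proof rests on two observations. The pure-state constrained-search functional is
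convex in this setting, and a single test function yields both the positivity of
the density and the uniqueness of the potential. No density matrices,
semigroups, nodal domain theorem or unique continuation theorem are needed. The
argument also proves the Hohenberg--Kohn theorem for Dirichlet boundary
conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an elementary proof that Kohn--Sham density functional theory
is exact for spinless fermions on an interval.

\subsection{Motivation}
The method of Kohn and Sham \cite{KS65} replaces an interacting system by a
non-interacting one with the same ground-state density. To justify this for the
Hamiltonians $H_N(v,w)$, one has to settle three points.
\begin{enumerate}[label=(\arabic*)]
\item (Existence) Which functions occur as ground-state densities, and does the
answer depend on $w$? This is the $v$-representability problem.
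\item (Uniqueness) Does the density determine $v$, as asserted by Hohenberg and
Kohn \cite{HK64}?
\item (Regularity) Does the exchange-correlation energy have a derivative?
\end{enumerate}

Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz \cite{SPR24} found that
the first question becomes tractable in one dimension when densities are taken
in $\mH^1$ and potentials in its dual. They proved that every strictly positive
$\mH^1$ density on the torus comes from an ensemble of ground states. Carvalho
Corso \cite{Cor26} then answered all three questions for spinless fermions. His
central result identifies the densities of \emph{pure} ground states and shows
that they do not depend on the interaction. There are related results for
non-interacting systems \cite{Cor25a} and at positive temperature \cite{SPR25}.
The later work \cite{CL25} builds on \cite{Cor26} to prove that the potential
depends analytically on the density.

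The proof in \cite{Cor26} is the only one we know for interacting ground states,
and it extends over two papers. It takes two theorems from \cite{Cor25b}. One is
the non-degeneracy of the ground state, proved by semigroup methods and an
approximation of the potentials. The other is a unique continuation theorem at
the boundary, proved with a weak Neumann trace and an extension of the domain.
To these, \cite{Cor26} adds a compactness argument for density matrices, a
version of Courant's nodal domain theorem, a rearrangement of the cube for
non-local boundary conditions, and a regularity bootstrap for the difference of
two potentials. Our aim is to reach the same conclusions directly.

\subsection{Main contributions}
We keep the hypotheses of \cite{Cor26} and treat Neumann and non-local boundary
conditions (BCs) together.
\begin{enumerate}[label=(\arabic*)]
\item We derive the characterization of pure-state $v$-representable densities
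from one convexity inequality and one energy estimate. The non-degeneracy of the
ground state is not used.
\item We deduce the Hohenberg--Kohn theorem from the same estimate in a few
lines. The argument covers Dirichlet BCs as well, a case left open in
\cite[Section 7]{Cor26}.
\item We recover non-degeneracy as a corollary, and with it the
differentiability of the exchange-correlation energy and the exactness of the
Kohn--Sham scheme.
\end{enumerate}
No result of the papers just discussed is used in the proofs. We rely only on
textbook facts about Sobolev spaces, closed quadratic forms and convex
functions.

\section{Results}

We now state the theorems, and then describe the proof and the origin of its
ingredients.

\subsection{Notation}
Fix $N\in\N$. Let $I=(0,1)$ and $I_N=I^N$, and let $\cH_N$ be the space of
antisymmetric functions in $\mL^2(I_N)$. A norm without subscript is the $\mL^2$
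norm. Functions in $\mH^1(I)$ are identified with their continuous
representatives on $[0,1]$.

The class $\cV$ of external potentials consists of the continuous linear
functionals on $\mH^1(I)$ that are real on real functions. The class $\cW$ of
interactions is defined in the same way, with $\mW^{1,p}(I_2)$ for some $p<2$ in
place of $\mH^1(I)$. Since $p$ may be increased, we always take $1<p<2$.

The space $\cQ$ of wave functions and the space $\cX$ containing their densities
depend on the BCs. Every statement below applies to both of the following cases.
\begin{enumerate}[label=(\roman*)]
\item (Neumann) $\cQ=\mH^1(I_N)\cap\cH_N$ and $\cX=\mH^1(I;\R)$.
\item (Non-local) $\cQ$ consists of the $\Psi\in\mH^1(I_N)\cap\cH_N$ whose
traces satisfy
\begin{equation}\label{eq:bc}
 \Psi(1,x')=(-1)^{N-1}\Psi(0,x')\quad\text{for a.e. }x'\in I_{N-1},
\end{equation}
and $\cX=\{f\in\mH^1(I;\R):f(0)=f(1)\}$. These are periodic BCs for odd $N$ and
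anti-periodic BCs for even $N$.
\end{enumerate}
We put $\cX_m=\{f\in\cX:\int_If=m\}$. A potential $v\in\cV$ is called
\emph{constant} if there is $C\in\R$ with $v(f)=C\int_If$ for all $f\in\cX$.
Equivalently, $v$ vanishes on $\cX_0$.

For $\Psi,\Phi\in\cQ$, set
\[
 \rho_{\Psi,\Phi}(x)=N\int_{I_{N-1}}(\overline\Psi\Phi)(x,x')\dd x',\qquad
 \rho^{(2)}_{\Psi,\Phi}(x,y)
 =N(N-1)\int_{I_{N-2}}(\overline\Psi\Phi)(x,y,x'')\dd x'',
\]
with $\rho^{(2)}_{\Psi,\Phi}=0$ if $N=1$. For $v\in\cV$ and $w\in\cW$, the
operator $H_N(v,w)$ is defined by the form
\[
 \fa_{v,w}(\Psi,\Phi)=\int_{I_N}\overline{\nabla\Psi}\cdot\nabla\Phi
 +v(\rho_{\Psi,\Phi})+w\bigl(\rho^{(2)}_{\Psi,\Phi}\bigr),
 \qquad\Psi,\Phi\in\cQ;
\]
see Lemma~\ref{lem:form}. We write $\rho_\Psi=\rho_{\Psi,\Psi}$ for the density
of $\Psi$, and $\fa_{v,w}(\Psi)=\fa_{v,w}(\Psi,\Psi)$. A \emph{ground state} is a
minimizer for
\[
 E(v,w)=\inf\{\fa_{v,w}(\Psi):\Psi\in\cQ,\ \norm\Psi=1\}.
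\]

\subsection{Main results (1) -- The set of $v$-representable densities}
The main theorem is the following \cite[Theorems 2.3 and 2.4]{Cor26}.

\begin{theorem}[Pure-state representability]\label{thm:vrep}
For every $w\in\cW$, the set
\[
 \{\rho_\Psi:\Psi\text{ is a ground state of }H_N(v,w)\text{ for some }v\in\cV\}
\]
is equal to
\[
 \cD\coloneqq\{\rho\in\cX_N:\rho(x)>0\text{ for all }x\in[0,1]\}.
\]
\end{theorem}

Note that $\cD$ is open in $\cX_N$, because $\mH^1(I)$ embeds in $C([0,1])$.

\subsection{Main results (2) -- Uniqueness of the potential}
The next statement is \cite[Theorems 2.9 and 2.10]{Cor26}.

\begin{theorem}[Hohenberg--Kohn theorem]\label{thm:HK}
Let $w\in\cW$ and $v,\tilde v\in\cV$. If a ground state of $H_N(v,w)$ and a
ground state of $H_N(\tilde v,w)$ have equal densities, then $v-\tilde v$ is
constant.
\end{theorem}

\subsection{Main results (3) -- Exactness of the Kohn--Sham scheme}
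By an \emph{orbital} we mean a function $\chi\in\mH^1(I)$, subject to
$\chi(1)=(-1)^{N-1}\chi(0)$ in the non-local case. For $u\in\cV$, the
one-particle operator $-\Delta+u$ is defined by the form
$\norm{\chi'}^2+u(|\chi|^2)$ on orbitals. Let $\cS\subset\cQ$ be the set of
Slater determinants
$\chi_1\wedge\dots\wedge\chi_N=(N!)^{-1/2}\det(\chi_k(x_j))$ of orthonormal
orbitals.

The Levy--Lieb functional \cite{Lev79,Lie83} and the Kohn--Sham kinetic energy
are defined for $\rho\in\cX_N$ by
\begin{align*}
 F_w(\rho)&=\inf\{\fa_{0,w}(\Psi):\Psi\in\cQ,\ \rho_\Psi=\rho\},\\
 T_{\rm KS}(\rho)&=\inf\{\norm{\nabla\Phi}^2:\Phi\in\cS,\ \rho_\Phi=\rho\},
\end{align*}
where $\inf\emptyset=+\infty$. The Hartree energy and potential are
$E_H(\rho)=w(\rho\otimes\rho)$ and
$v_H(\rho)(f)=w(\rho\otimes f+f\otimes\rho)$. The exchange-correlation energy
\[
 E_{\rm xc}=F_w-T_{\rm KS}-E_H
\]
is finite on the densities of elements of $\cS$. These include all of $\cD$, by
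Lemma~\ref{lem:det} below. The last two results are
\cite[Theorems 2.12 and 2.15, Remark 2.16]{Cor26}.

\begin{theorem}[Exchange-correlation potential]\label{thm:xc}
Let $w\in\cW$ and $\rho\in\cD$. There is $v_{\rm xc}(\rho)\in\cV$, unique up to a
constant, such that
\[
 \lim_{t\to0}\frac{E_{\rm xc}(\rho+tf)-E_{\rm xc}(\rho)}t=v_{\rm xc}(\rho)(f)
 \quad\text{for all }f\in\cX_0.
\]
\end{theorem}

\begin{theorem}[Exactness and the Aufbau principle]\label{thm:KS}
Let $v\in\cV$ and $w\in\cW$. Then $H_N(v,w)$ has exactly one ground-state density
$\rho_0$. Up to a phase, the functional
\[
 \mathcal E(\Phi)=\norm{\nabla\Phi}^2+E_{\rm xc}(\rho_\Phi)+E_H(\rho_\Phi)
 +v(\rho_\Phi)
\]
has exactly one minimizer in $\cS$. It has density $\rho_0$, and it is the
determinant of the $N$ lowest eigenfunctions of
$-\Delta+v_{\rm xc}(\rho_0)+v_H(\rho_0)+v$.
\end{theorem}

\subsection{Key steps of the proofs}
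Define the sign function and the ordered simplex by
\[
 \sigma(x)=\prod_{i<j}\operatorname{sgn}(x_j-x_i),\qquad
 \Sigma=\{x\in I_N:x_1<\dots<x_N\}.
\]

The first observation is that mixing two fermionic states is unnecessary on an
interval. The pure state $\sigma\sqrt{(1-t)|\Psi|^2+t|\Phi|^2}$ has the same
density as the mixture, and no larger energy. Hence $F_w$ itself is convex, and
any subgradient of $F_w$ produces a pure ground state with the prescribed
density.

The second observation concerns a ground state $\Psi$ and an arbitrary Lipschitz
function $\Phi\in\cQ$. Testing the Schr\"odinger equation with
$\sigma|\Phi|^2/(|\Psi|+\eps)$, we find that
\[
 \frac{|\Psi|}{|\Psi|+\eps}\,\Phi\longrightarrow\Phi
 \quad\text{in $\mH^1(I_N)$ as $\eps\downarrow0$.}
\]
Thus every such $\Phi$ is a limit of bounded multiples of $\Psi$. A zero of
$\rho_\Psi$ would then be a zero of every $\rho_\Phi$, which is absurd.
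Similarly, a potential that annihilates $\Psi$ must vanish on every $\rho_\Phi$.

The ingredients have a long history. Multiplication by $\sigma$ is Girardeau's
Bose--Fermi map \cite{Gir60}; an equivalent reduction to $\Sigma$ is the basis of
\cite{Cor25b}. The convexity of the kinetic energy in $|\Psi|^2$ is classical
\cite[Theorem 7.8]{LL01}, and for bosons it is customary to write the Levy--Lieb
functional in this variable, see e.g.\ \cite{DGN23}. The idea of finding the
potential as a subgradient in the $\mH^1$ topology is due to \cite{SPR24}, and
the trial determinants are those of Harriman and Lieb \cite{Har81,Lie83}. Our
test function is a version of the one in Moser's logarithmic estimate
\cite{Mos61}. That estimate was used by Brezis and Ponce \cite{BP03} for the
strong maximum principle with integrable potentials, and by Jaye, Maz'ya and
Verbitsky \cite{JMV12} for distributional potentials. The deduction of
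Theorems~\ref{thm:xc} and~\ref{thm:KS} from the other results follows
\cite{SPR24,Cor26}. Our contribution is to notice that the two observations
above are enough.

\subsection{Outline of the paper}
Section~\ref{sec:background} contains three preparatory lemmas.
Theorem~\ref{thm:vrep} is proved in Section~\ref{sec:vrep},
Theorem~\ref{thm:HK} in Section~\ref{sec:HK}, and Theorems~\ref{thm:xc}
and~\ref{thm:KS} in Section~\ref{sec:xc}. Section~\ref{sec:conclusion} and the
appendix record two by-products.

\section{Background on quadratic forms and trial states}\label{sec:background}

In this section we write the form as an ordinary integral and construct the
trial states. We use freely the Sobolev, Poincar\'e and Rellich theorems on a
cube, the chain and product rules, the description of traces as end values along
almost every coordinate line, and the fact that $\nabla f=0$ a.e.\ on $\{f=0\}$
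for $f\in\mH^1$; see \cite{Leo17,LL01}.

\subsection{The quadratic form}
The following lemma is routine. We include its proof to keep the paper
self-contained.

\begin{lemma}[Structure of the form]\label{lem:form}
Let $v\in\cV$ and $w\in\cW$, and let $\Psi,\Phi$ range over $\cQ$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
$\norm{\rho_{\Psi,\Phi}}_{\mH^1}+\norm{\rho^{(2)}_{\Psi,\Phi}}_{\mW^{1,p}}
\le C\norm\Psi_{\mH^1}\norm\Phi_{\mH^1}$. If $\norm\Psi=1$, then
$\rho_\Psi\in\cX_N$.
\item There are $B\in\mL^2(I_N;\R^N)$ and $c\in\R$ such that
\begin{equation}\label{eq:form}
 \fa_{v,w}(\Psi,\Phi)=\int_{I_N}\Bigl(\overline{\nabla\Psi}\cdot\nabla\Phi
 +B\cdot\nabla(\overline\Psi\Phi)+c\,\overline\Psi\Phi\Bigr).
\end{equation}
\item For large $C$, the expression $(\fa_{v,w}(\Psi)+C\norm\Psi^2)^{1/2}$ is a
norm equivalent to $\norm\Psi_{\mH^1}$.
\item Every minimizing sequence for $E(v,w)$ has a subsequence that converges in
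$\mL^2$ to a ground state.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=p/(p-1)>2$. Consider a multiplier $m(x)=f(x_i)$ with $f\in Y=\mL^2(I)$, or
$m(x)=f(x_i,x_j)$ with $i\ne j$ and $f\in Y=\mL^q(I_2)$. In the variables of $f$,
apply H\"older's inequality and the embedding $\mH^1(I)\subset\mL^\infty(I)$ or
$\mH^1(I_2)\subset\mL^{2q/(q-2)}(I_2)$. Integration over the other variables
gives the first of the bounds
\begin{equation}\label{eq:mult}
 \norm{m\Psi}\le C\norm f_Y\norm\Psi_{\mH^1},\qquad
 \norm{m\Psi}\le\eta\norm\Psi_{\mH^1}+C_{\eta,f}\norm\Psi\quad(\eta>0).
\end{equation}
The second follows by splitting $f$ into a bounded function and one of small
norm.

(i) Since $\overline\Psi\Phi\in\mW^{1,1}(I_N)$, the reduced densities can be
differentiated under the integral sign. By \eqref{eq:mult},
\[
 \int_{I_N}|m|\bigl(|\overline\Psi\Phi|+|\nabla(\overline\Psi\Phi)|\bigr)
 \le C\norm f_Y\norm\Psi_{\mH^1}\norm\Phi_{\mH^1},
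\]
and the estimate follows by taking the supremum over $\norm f_Y\le1$. Under
\eqref{eq:bc} we also have
$\rho_\Psi(1)-\rho_\Psi(0)=N\int_{I_N}\partial_1|\Psi|^2=0$.

(ii) By Poincar\'e's inequality, $|\int g|+\norm{\nabla g}_{\mL^r}$ is an
equivalent norm on $\mW^{1,r}$ of a cube. The Hahn--Banach and Riesz theorems
therefore give
\[
 v(g)=\alpha\int_Ig+\int_IVg',\qquad
 w(g)=\beta\int_{I_2}g+\int_{I_2}W\cdot\nabla g,
\]
with $\alpha,\beta\in\R$, $V\in\mL^2(I;\R)$ and $W\in\mL^q(I_2;\R^2)$. As
$\overline\Psi\Phi$ is symmetric, \eqref{eq:form} holds with
\[
 c=N\alpha+N(N-1)\beta,\qquad
 B_i(x)=V(x_i)+\sum_{j\ne i}\bigl(W_1(x_i,x_j)+W_2(x_j,x_i)\bigr).
\]

(iii) By the second bound in \eqref{eq:mult},
\[
 \Bigl|\int_{I_N}B\cdot\nabla|\Psi|^2\Bigr|\le2\norm{B\Psi}\norm{\nabla\Psi}
 \le\tfrac12\norm{\nabla\Psi}^2+C\norm\Psi^2.
\]

(iv) A minimizing sequence is bounded in $\mH^1$ by (iii). A subsequence
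converges weakly in $\cQ$ and strongly in $\mL^2$. The limit is a minimizer
because the norm in (iii) is weakly lower semicontinuous.
\end{proof}

In particular, the form is closed and bounded below, and $H_N(v,w)$ has compact
resolvent. Its ground states are the normalized solutions $\Psi\in\cQ$ of
\begin{equation}\label{eq:EL}
 \fa_{v,w}(\Psi,\Xi)=E(v,w)\inner{\Psi,\Xi}\quad\text{for all }\Xi\in\cQ.
\end{equation}

\subsection{Determinants with prescribed density}

\begin{lemma}[Harriman--Lieb determinants]\label{lem:det}
For each $\rho\in\cD$ there is $\Phi_\rho\in\cS$ with density $\rho$ and without
zeros in $\Sigma$, such that
\begin{equation}\label{eq:kin}
 \norm{\nabla\Phi_\rho}^2\le\int_I\Bigl(\frac{|\rho'|^2}{4\rho}+\pi^2\rho^3\Bigr).
\end{equation}
If $\rho$ is Lipschitz, so is $\Phi_\rho$.
\end{lemma}

\begin{proof}
Let $P(x)=N^{-1}\int_0^x\rho$, and let
$\Phi_\rho=\chi_1\wedge\dots\wedge\chi_N$ with
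\begin{equation}\label{eq:orbitals}
 \chi_k=\sqrt{\rho/N}\,\ee^{\ii\pi(2k-N-1)P},\qquad k=1,\dots,N.
\end{equation}
The phase factor equals $1$ at $x=0$ and $(-1)^{N-1}$ at $x=1$, so the $\chi_k$
are orbitals. They are Lipschitz if $\rho$ is, and the substitution $t=P(x)$
shows that they are orthonormal. Hence $\Phi_\rho$ has density
$\sum_k|\chi_k|^2=\rho$ and kinetic energy $\sum_k\norm{\chi_k'}^2$, which gives
\eqref{eq:kin}. By Vandermonde's formula, $|\Phi_\rho(x)|$ is a positive
function times $\prod_{i<j}|\ee^{2\pi\ii P(x_j)}-\ee^{2\pi\ii P(x_i)}|$. This
product is positive on $\Sigma$, where $0<P(x_1)<\dots<P(x_N)<1$.
\end{proof}

\subsection{The Bose--Fermi map}

\begin{lemma}[Adding densities]\label{lem:sign}
Let $\Psi,\Phi\in\cQ$ and $R=(|\Psi|^2+|\Phi|^2)^{1/2}$. Then $R\in\mH^1(I_N)$,
$\sigma R\in\cQ$ and $\nabla(\sigma R)=\sigma\nabla R$. Moreover, for all
$v\in\cV$ and $w\in\cW$,
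\[
 \rho_{\sigma R}=\rho_\Psi+\rho_\Phi,\qquad
 \fa_{v,w}(\sigma R)\le\fa_{v,w}(\Psi)+\fa_{v,w}(\Phi).
\]
In particular, if $\Psi$ is a ground state, so is $\sigma|\Psi|$.
\end{lemma}

\begin{proof}
Ignore the BCs for the moment, and suppose that $\Psi$ and $\Phi$ are
antisymmetric and Lipschitz. Then $R$, being the length of
$(\Psi,\Phi)\in\C^2$, is Lipschitz with
$|\nabla R|^2\le|\nabla\Psi|^2+|\nabla\Phi|^2$. It vanishes on the planes
$x_i=x_j$, and $\sigma$ is locally constant off these planes. So $\sigma R$ is
Lipschitz and antisymmetric, and
\begin{equation}\label{eq:sign}
 \nabla(\sigma R)=\sigma\nabla R,\qquad
 \norm{\nabla R}^2\le\norm{\nabla\Psi}^2+\norm{\nabla\Phi}^2.
\end{equation}
In general, approximate $\Psi$ and $\Phi$ in $\mH^1$ by functions smooth on
$\overline{I_N}$, and antisymmetrize. The corresponding $R_n$ and $\sigma R_n$
are bounded in $\mH^1$ and converge in $\mL^2$ to $R$ and $\sigma R$. Hence they
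converge weakly in $\mH^1$, and \eqref{eq:sign} persists.

In the non-local case, $R(1,x')=R(0,x')$ and
$\sigma(1,x')=(-1)^{N-1}\sigma(0,x')$, so $\sigma R$ satisfies \eqref{eq:bc}.
Finally, $|\sigma R|^2=|\Psi|^2+|\Phi|^2$ a.e., so the densities and the
potential energies add. The last assertion is the case $\Phi=0$.
\end{proof}

\section{Characterization of $v$-representable densities}\label{sec:vrep}

We prove the two inclusions of Theorem~\ref{thm:vrep} in turn. They are
independent of each other.

\subsection{Sufficient conditions}
We need one fact from convex analysis
\cite[Chapter I, Lemma 2.1 and Propositions 5.2, 5.3]{ET99}.

\begin{lemma}[Subgradients]\label{lem:convex}
Let $Z$ be a real normed space, and let $F:Z\to\R\cup\{+\infty\}$ be convex and
bounded above near $z$. Then there is a continuous linear functional $\ell$ with
$F(z+f)\ge F(z)+\ell(f)$ for all $f\in Z$. If there is only one such $\ell$, it
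is the Gateaux derivative of $F$ at $z$.
\end{lemma}

It will be applied on the affine space $\cX_N=N+\cX_0$.

\begin{lemma}[The Levy--Lieb functional]\label{lem:LL}
Let $w\in\cW$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F_w:\cX_N\to\R\cup\{+\infty\}$ is convex, and bounded above near each point
of $\cD$.
\item For $v\in\cV$, the infimum of $F_w+v$ over $\cX_N$ is $E(v,w)$. The
minimizers are exactly the ground-state densities of $H_N(v,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $F_w\ge E(0,w)>-\infty$. For normalized $\Psi,\Phi\in\cQ$ and
$0<t<1$, Lemma~\ref{lem:sign} applied to $\sqrt{1-t}\,\Psi$ and $\sqrt t\,\Phi$
gives
\[
 F_w\bigl((1-t)\rho_\Psi+t\rho_\Phi\bigr)
 \le(1-t)\,\fa_{0,w}(\Psi)+t\,\fa_{0,w}(\Phi).
\]
Convexity follows by taking the infimum over $\Psi$ and $\Phi$ with given
densities. Next, $F_w(\rho)\le C\norm{\Phi_\rho}_{\mH^1}^2$ for $\rho\in\cD$ by
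Lemma~\ref{lem:form}(iii), and the right side of \eqref{eq:kin} is locally
bounded on $\cD$.

(ii) It is immediate from the definitions that the infimum is $E(v,w)$ and that
ground-state densities attain it. Conversely, if $F_w(\rho)+v(\rho)=E(v,w)$,
there is a minimizing sequence for $E(v,w)$ whose members all have density
$\rho$. By Lemma~\ref{lem:form}(iv), a subsequence converges in $\mL^2$ to a
ground state, which then has density $\rho$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vrep}: sufficiency]
Let $\rho\in\cD$. By Lemmas~\ref{lem:convex} and~\ref{lem:LL}(i), $F_w$ has a
subgradient $\ell\in\cX_0^*$ at $\rho$. Extend $-\ell$ to an element $v$ of
$\cV$. Then $\rho$ minimizes $F_w+v$ over $\cX_N$, so it is a ground-state
density of $H_N(v,w)$ by Lemma~\ref{lem:LL}(ii).
\end{proof}

\subsection{Necessary conditions}
Let $\Psi\in\cQ$, let $\Phi\in\cQ$ be Lipschitz, and let $\eps>0$. We write
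\begin{equation}\label{eq:test}
 \psi=|\Psi|,\qquad\phi=|\Phi|,\qquad
 \theta_\eps=\frac{\psi}{\psi+\eps},\qquad
 \Xi_\eps=\frac{\sigma\phi^2}{\psi+\eps}.
\end{equation}
The functions $\theta_\eps$ and $\phi/(\psi+\eps)$ are symmetric, lie in
$\mH^1\cap\mL^\infty$, and are periodic in the non-local case. Both $\Phi$ and,
by Lemma~\ref{lem:sign}, $\sigma\phi$ are bounded elements of $\cQ$. Hence
$\theta_\eps\Phi$ and $\Xi_\eps$ belong to $\cQ$.

\begin{lemma}[Approximation by multiples of a ground state]\label{lem:key}
Let $\Psi$ be a ground state of $H_N(v,w)$. Then $\Psi\ne0$ almost everywhere,
and for every Lipschitz $\Phi\in\cQ$,
\[
 \theta_\eps\Phi\to\Phi\quad\text{in $\mH^1(I_N)$ as $\eps\downarrow0$.}
\]
\end{lemma}

\begin{proof}
Put $G_\eps=\phi\,\nabla\psi/(\psi+\eps)$. The chain and product rules give
\[
 \phi\nabla\theta_\eps=(1-\theta_\eps)G_\eps,\qquad
 \sigma\psi\,\Xi_\eps=\theta_\eps\phi^2,\qquad
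 \nabla(\sigma\psi)\cdot\nabla\Xi_\eps=2G_\eps\cdot\nabla\phi-|G_\eps|^2.
\]
By Lemma~\ref{lem:sign}, $\sigma\psi$ is a ground state. We test its equation
\eqref{eq:EL} with $\Xi_\eps$ and use \eqref{eq:form}. With $E=E(v,w)$, the
result is
\begin{equation}\label{eq:log}
 \norm{G_\eps}^2
 =\int_{I_N}G_\eps\cdot\bigl(2\nabla\phi+(1-\theta_\eps)\phi B\bigr)
 +\int_{I_N}\theta_\eps\bigl(2\phi B\cdot\nabla\phi+(c-E)\phi^2\bigr).
\end{equation}
Here $0\le\theta_\eps\le1$, the functions $\phi$ and $\nabla\phi$ are bounded,
and $B\in\mL^2$. Thus $\norm{G_\eps}^2\le C\norm{G_\eps}+C$ with $C$ independent
of $\eps$, so $\norm{G_\eps}$ is bounded. Since $|G_\eps|$ increases as
$\eps\downarrow0$, monotone convergence shows that
$G\coloneqq\sup_\eps|G_\eps|$ is in $\mL^2$.

Now $|\phi\nabla\theta_\eps|\le(1-\theta_\eps)G$, and $\theta_\eps\to1$ on
$\{\psi>0\}$. On $\{\psi=0\}$ we have $\nabla\theta_\eps=0$ a.e. By dominated
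convergence,
\begin{equation}\label{eq:grad}
 \norm{\Phi\nabla\theta_\eps}\to0\quad\text{for every Lipschitz }\Phi\in\cQ.
\end{equation}

Apply \eqref{eq:grad} first to the determinant of Lemma~\ref{lem:det} with
constant density $N$. It is continuous and has no zeros in $\Sigma$, so
$\nabla\theta_\eps\to0$ in $\mL^2_{\rm loc}(\Sigma)$. On the other hand,
$\theta_\eps$ converges in $\mL^2$ to the indicator function of $\{\psi>0\}$.
This indicator therefore has zero distributional gradient on the connected open
set $\Sigma$, and is a.e.\ constant there. As $\psi$ is symmetric and
$\norm\psi=1$, we conclude that $\psi>0$ a.e.\ in $I_N$.

Hence $\theta_\eps\to1$ a.e. For any Lipschitz $\Phi\in\cQ$, dominated
convergence and \eqref{eq:grad} now give $\theta_\eps\Phi\to\Phi$ and
$\nabla(\theta_\eps\Phi)=\theta_\eps\nabla\Phi+\Phi\nabla\theta_\eps\to\nabla\Phi$
in $\mL^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vrep}: necessity]
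Let $\Psi$ be a ground state. By Lemma~\ref{lem:form}(i), $\rho_\Psi\in\cX_N$.
Let $\Phi$ be the Lipschitz determinant with constant density $N$. Since
$\theta_\eps\le|\Psi|/\eps$,
\begin{equation}\label{eq:compare}
 \rho_{\theta_\eps\Phi}\le\eps^{-2}\norm\Phi_{\mL^\infty}^2\,\rho_\Psi .
\end{equation}
This holds at every point of $[0,1]$, both sides being continuous. By
Lemmas~\ref{lem:key} and~\ref{lem:form}(i), the left side tends to $N$ in
$\mH^1(I)$, hence uniformly. For small $\eps$ it is therefore positive on
$[0,1]$, and so is $\rho_\Psi$.
\end{proof}

\section{The Hohenberg--Kohn theorem}\label{sec:HK}

The proof begins with the variational argument of \cite{HK64}. The usual
division by the wave function is then carried out by the test function
\eqref{eq:test}.

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
After adding constants to the potentials, we may assume that
$E(v,w)=E(\tilde v,w)=0$. We show that $u=v-\tilde v$ vanishes on $\cX$. Let
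$\Psi$ and $\tilde\Psi$ be the two ground states. Since their densities agree,
\[
 \fa_{\tilde v,w}(\Psi)+\fa_{v,w}(\tilde\Psi)
 =\fa_{v,w}(\Psi)+\fa_{\tilde v,w}(\tilde\Psi)=0.
\]
Both terms on the left are non-negative. So $\Psi$, and with it $\sigma\psi$, is
a ground state of both operators.

Let $\rho\in\cD$ be Lipschitz and take $\Phi=\Phi_\rho$ in \eqref{eq:test}. Test
the two equations \eqref{eq:EL} for $\sigma\psi$ with $\Xi_\eps$, and subtract.
As $\sigma\psi\,\Xi_\eps=\overline\Phi\,\theta_\eps\Phi$, we obtain
\[
 0=u(\rho_{\sigma\psi,\Xi_\eps})=u(\rho_{\Phi,\theta_\eps\Phi})
 \longrightarrow u(\rho)\qquad(\eps\downarrow0),
\]
by Lemmas~\ref{lem:key} and~\ref{lem:form}(i). By scaling, $u$ vanishes on all
strictly positive Lipschitz functions in $\cX$. Their differences are all the
Lipschitz functions in $\cX$, and these are dense.
\end{proof}

\section{Differentiability of the exchange-correlation functional}\label{sec:xc}

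To pass to Slater determinants we need the uniqueness of the ground state, first
proved in \cite{Cor25b}. It follows from Lemma~\ref{lem:key} by the usual sign
argument.

\begin{lemma}[Non-degeneracy]\label{lem:simple}
The ground state of $H_N(v,w)$ is unique up to a phase. For $w=0$ it is the
determinant of the $N$ lowest eigenfunctions of $-\Delta+v$.
\end{lemma}

\begin{proof}
The solutions of \eqref{eq:EL} form a linear space. By \eqref{eq:form} it is
invariant under complex conjugation, so it has a real orthonormal basis. Let
$\Psi$ be a real ground state. The two functions $\sigma|\Psi|\pm\Psi$ solve
\eqref{eq:EL}, and their product is zero. A non-zero solution is non-zero a.e.\
by Lemma~\ref{lem:key}, so one of the two vanishes identically. Thus
$\Psi=\pm\sigma|\Psi|$. Any two real ground states therefore satisfy
$|\inner{\Psi,\tilde\Psi}|=\int|\Psi||\tilde\Psi|>0$, and the space has dimension
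one.

For $w=0$, take an orthonormal eigenbasis of $-\Delta+v$. Its $N$-fold
determinants form an eigenbasis of $H_N(v,0)$, with the sums of the one-particle
eigenvalues as eigenvalues. This gives the second assertion.
\end{proof}

For $\rho\in\cD$, let $v_w(\rho)\in\cV$ denote a potential for which $\rho$ is
the ground-state density with interaction $w$. It exists by
Theorem~\ref{thm:vrep}, and is unique up to a constant by Theorem~\ref{thm:HK}.

\begin{proof}[Proof of Theorem~\ref{thm:xc}]
By Lemma~\ref{lem:LL}(ii) and Theorem~\ref{thm:HK}, the only subgradient of $F_w$
at $\rho\in\cD$ is the restriction of $-v_w(\rho)$ to $\cX_0$. By
Lemma~\ref{lem:convex}, it is the Gateaux derivative.

The infimum defining $F_0(\rho)$ is attained at the ground state of
$H_N(v_0(\rho),0)$, which lies in $\cS$ by Lemma~\ref{lem:simple}. Hence
$T_{\rm KS}=F_0$ on the open set $\cD$, and $T_{\rm KS}$ has derivative
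$-v_0(\rho)$. Finally,
$\norm{f\otimes g}_{\mW^{1,p}}\le C\norm f_{\mH^1}\norm g_{\mH^1}$, so $E_H$ is a
continuous quadratic form on $\mH^1(I;\R)$ with derivative $v_H(\rho)\in\cV$.
The theorem thus holds with
\begin{equation}\label{eq:vxc}
 v_{\rm xc}(\rho)=v_0(\rho)-v_w(\rho)-v_H(\rho).
\end{equation}
The limit in the theorem determines this potential on $\cX_0$, that is, up to a
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
The density $\rho_0$ is unique by Lemma~\ref{lem:simple}, and lies in $\cD$ by
Theorem~\ref{thm:vrep}. For $\Phi\in\cS$ we have
\[
 \mathcal E(\Phi)-E(v,w)
 =\bigl[F_w(\rho_\Phi)+v(\rho_\Phi)-E(v,w)\bigr]
 +\bigl[\norm{\nabla\Phi}^2-T_{\rm KS}(\rho_\Phi)\bigr].
\]
Both brackets are non-negative. By Lemma~\ref{lem:LL}(ii), the first vanishes
exactly when $\rho_\Phi=\rho_0$. In that case, since
$T_{\rm KS}(\rho_0)=F_0(\rho_0)$, the second equals $\fa_{u,0}(\Phi)-E(u,0)$ with
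$u=v_0(\rho_0)$. It vanishes exactly when $\Phi$ is a ground state of $H_N(u,0)$.

That ground state has density $\rho_0$ by the choice of $u$. By
Lemma~\ref{lem:simple}, it is unique up to a phase and is the determinant of the
$N$ lowest eigenfunctions of $-\Delta+u$. It is therefore the unique minimizer
of $\mathcal E$. Lastly, \eqref{eq:vxc} shows that
$u=v_{\rm xc}(\rho_0)+v_H(\rho_0)+v$ up to a constant.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have derived all four theorems from the convexity inequality of
Lemma~\ref{lem:sign} and the identity \eqref{eq:log}. We close with three
comments on the reach of the method.

\begin{enumerate}[label=(\arabic*)]
\item (Traces on hyperplanes) Let $\Psi$ be a ground state, let $a\in[0,1]$, and
let $\Phi$ be the determinant with constant density. By Lemma~\ref{lem:key}, the
trace of $\theta_\eps\Phi$ on $\{a\}\times I_{N-1}$ converges in $\mL^2$ to that
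of $\Phi$, which is non-zero a.e. The former vanishes wherever the trace of
$\Psi$ does. So the trace of $\Psi$ is non-zero almost everywhere on this
hyperplane. For our BCs this contains the unique continuation results
\cite[Theorem 6.1]{Cor25b} and \cite[Theorem 2.17]{Cor26}, which exclude
vanishing on relatively open sets.

\item (Dirichlet BCs) We never divided by the ground-state density. This
division is what prevents the proof of the Hohenberg--Kohn theorem in
\cite{Cor26} from applying directly to Dirichlet BCs. In
Appendix~\ref{app:dirichlet} we prove the result expected there.

\begin{proposition}[Hohenberg--Kohn theorem -- Dirichlet BCs]\label{prop:dirichlet}
Take $\mH^1_0(I_N)\cap\cH_N$ as the form domain, and let $v,\tilde v\in\cV$ and
$w\in\cW$. Every ground-state density of $H_N(v,w)$ is positive on $(0,1)$. If
$H_N(v,w)$ and $H_N(\tilde v,w)$ share a ground-state density, there is $C\in\R$
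such that $(v-\tilde v)(f)=C\int_If$ for all $f\in\mH^1_0(I)$.
\end{proposition}

We do not characterize the representable densities in this case.

\item (The opposite parity) For periodic BCs with even $N$, or anti-periodic BCs
with odd $N$, the function $\sigma|\Psi|$ need not satisfy the BCs, and
Lemma~\ref{lem:sign} fails. The theorems of \cite{Cor26} on interacting systems
carry the same parity restriction. The supplementary result
\cite[Theorem 2.7]{Cor26}, which removes it for $w=0$ and $N\ge2$, is not
reproved here.
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:dirichlet}}\label{app:dirichlet}

\begin{proof}
Lemmas~\ref{lem:form} and~\ref{lem:sign} hold for $\cQ=\mH^1_0(I_N)\cap\cH_N$,
and $\theta_\eps\Phi,\Xi_\eps\in\cQ$, since all the constructions preserve
vanishing traces. Let $\rho_*(x)=2N\sin^2(\pi x)$, and consider the densities
\[
 \rho=\rho_*+tf,\qquad f\in C_c^\infty(I;\R),\quad\int_If=0,
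\]
where $|t|$ is so small that $\rho>0$ on $(0,1)$. Then $\sqrt\rho$ is Lipschitz
and vanishes at $0$ and $1$. So \eqref{eq:orbitals} defines a Lipschitz
determinant $\Phi_\rho\in\cQ$ with density $\rho$ and no zeros in $\Sigma$. The
proof of Lemma~\ref{lem:key} now applies, with $\Phi_{\rho_*}$ in place of the
determinant of constant density.

For $\Phi=\Phi_{\rho_*}$, the left side of \eqref{eq:compare} converges uniformly
to $\rho_*$. Hence $\rho_\Psi>0$ on $(0,1)$. Next, shift both ground-state
energies to zero and put $u=v-\tilde v$. The argument of Section~\ref{sec:HK}
gives $u(\rho_*+tf)=0$ for all $f$ and $t$ as above. Thus $u$ vanishes on
$\rho_*$ and on all test functions of mean zero. These span a dense subspace of
$\mH^1_0(I)$.
\end{proof}

\end{document}
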